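\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jor}{Jor}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Quantum Sufficiency without a Modular Condition: Likelihood-Type Generators of Minimal Sufficient Jordan Algebras}
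\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yamagata described the minimal sufficient algebras of a finite-dimensional self-adjoint model by means of a likelihood-ratio set and a modular invariance condition. We remove both the modular condition and the restriction on the dimension. For an ensemble of states on a separable Hilbert space, the square-root likelihood ratios with respect to the average state generate the minimal sufficient real Jordan algebra, real $*$-algebra and complex $*$-algebra. This is a quantum form of the theorem of Halmos, Savage and Bahadur. For a prescribed, possibly degenerate, reference state, it is enough to adjoin one explicit symmetric logarithmic derivative (SLD) to the likelihood-ratio set.

As a consequence, a positive trace-preserving map is reversible on an ensemble if and only if it preserves the mean fidelity to the average state. It is reversible on a line segment of states if and only if it preserves the SLD Fisher information at two interior points. The results hold on type I von Neumann algebras, and on semifinite algebras for square-integrable densities. For every $p<2$, the ensemble theorem fails for some $L^p$ densities on the hyperfinite II$_1$ factor. Its unrestricted validity characterizes type I algebras.
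\end{abstract}

\section{Introduction}

Let $\{P_i\}$ be a countable family of probability measures and let $\bar P$ be a mixture of them with positive weights. By the work of Halmos and Savage \cite{HalmosSavage} and Bahadur \cite{Bahadur}, the likelihood ratios $dP_i/d\bar P$ generate the minimal sufficient $\sigma$-field. In Petz's quantum theory \cite{Petz,JencovaPetz}, each ratio is replaced by a one-parameter family of Radon--Nikodym cocycles. The algebra they generate is invariant under the modular group, and in finite dimensions it is the algebra of the Koashi--Imoto decomposition \cite{KoashiImoto}.

Yamagata \cite{Yamagata} replaced the cocycles by self-adjoint operators. Given a reference state $\rho$, these are the square-root likelihood ratios $R\ge0$ and the symmetric logarithmic derivatives (SLDs) $L$, defined by
\[
X=R\rho R\qquad\text{and}\qquad X=L\circ\rho:=\tfrac12(L\rho+\rho L).
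\]
They form the likelihood-ratio set $\cR$ of the model. He proved that, in finite dimensions, the minimal sufficient real $*$-algebra is the smallest one that contains $\cR$ and is invariant under $A\mapsto\rho A\rho^{-1}$. To obtain the minimal sufficient Jordan algebra, one decomposes the Hilbert space into irreducible subspaces for that $*$-algebra, normalizes the diagonal blocks of $\rho$, and adjoins the resulting operator to $\cR$. Both descriptions therefore pass through a closure under the modular transformation. The extension to infinite dimensions is left open in \cite{Yamagata}.

Two other recent papers are close to our subject. Van Luijk and Wilming \cite{LuijkWilming} showed in finite dimensions that the Neyman--Pearson tests, taken over all thresholds, generate the minimal sufficient Jordan algebra of a family of states. Jen\v{c}ov\'a and van Luijk \cite{JencovaLuijk} established the existence of this algebra on $\sigma$-finite von Neumann algebras. They also characterized reversibility of positive maps by preservation of $\alpha$-$z$ R\'enyi divergences. Their theorem has to exclude the fidelity, which in finite dimensions is always preserved by a suitable measurement \cite{FuchsCaves}. The SLD Fisher information has the same defect \cite{Jencova}, and it can be preserved along an entire smooth curve of faithful states by an irreversible channel \cite{GLMR}. These facts suggest that $R$ and $L$ do not carry the modular information that sufficiency requires.

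We show that suitable families of them do carry it. If $\bar\rho=\sum_ip_i\rho_i$ and $\rho_i=R_i\bar\rho R_i$, then
\[
\sum_i p_iR_i\bar\rho R_i=\bar\rho .
\]
Thus $\bar\rho$ is a Perron--Frobenius eigenvector of a symmetric positive map built from the $R_i$ alone. We prove that an equation of this kind determines the state up to a factor commuting with the coefficients of the equation. Modular invariance is then automatic.

Our results are as follows. First, the ratios $R_i$ generate the minimal sufficient Jordan algebra, just as in the classical theorem. This gives generators for every self-adjoint model on a separable Hilbert space.

Second, in the setting of \cite{Yamagata} and in its infinite-dimensional version, the minimal sufficient Jordan, real and complex algebras are all generated by $\cR$ and one further SLD. That operator is found by solving two linear equations. No modular closure and no irreducible decomposition is needed.

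Third, the algebra of a dominated pair of states is generated by its square-root likelihood ratio and its SLD. The algebra of a line segment is generated by its SLDs at any two interior points.

Fourth, the statements about ensembles and pairs yield criteria for reversibility in terms of the fidelity and the SLD Fisher information. To our knowledge these criteria are new even for quantum channels between matrix algebras.

Finally, we determine how far the phenomenon extends. It persists on semifinite algebras when the reference density is square integrable. The exponent $2$ cannot be lowered, and the ensemble theorem holds without any integrability assumption exactly on type I algebras.

Section \ref{sec:main} fixes the framework and states the theorems. Section \ref{sec:maps} studies likelihood-type operators under positive maps. Section \ref{sec:balance} contains the factorization theorem on which the paper rests. Sections \ref{sec:min} and \ref{sec:rev} derive the generation theorems and the reversibility criteria, and Section \ref{sec:sharp} proves sharpness. Section \ref{sec:examples} gives examples. Two technical points are treated in the appendices.

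\section{Framework and main results\label{sec:main}}

Let $\M$ be a von Neumann algebra with separable predual and a faithful normal semifinite trace $\tau$. We write $L^p=L^p(\M,\tau)$ and indicate self-adjoint parts by a subscript $h$. The principal case is $\M=\BH$ with $\tau=\Tr$, where $L^1$ is the trace class. A density is a positive element of $L^1$ of trace one, and it is faithful if its support is $I$. We identify $X\in L^1$ with the functional $X[B]=\tau(XB)$. For a normal functional $X$ on an arbitrary von Neumann algebra we put $(AXC)[B]=X[CBA]$, so that the equations $X=R\rho R$ and $X=L\circ\rho$ make sense there too.

A \emph{model} is a set $\cS\subset L^1_h$. As in \cite{Yamagata}, we compress $\M$ to the support of the model, and so we always assume $\bigvee_{X\in\cS}\supp X=I$. A real-linear unital positive map $\alpha:\M_h\to\M_h$ is \emph{sufficient} if
\[
X[\alpha(B)]=X[B]\qquad(X\in\cS,\ B\in\M_h).
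\]
A subset of $\M$ is sufficient if it contains the range of a sufficient map. This agrees with the definitions in \cite{Yamagata}, since $\alpha$ extends to $\M$ by $B\mapsto\alpha((B+B^*)/2)$.

By a \emph{Jordan algebra} we mean a $\sigma$-weakly closed real subspace $\J\subset\M_h$ that contains $I$ and is closed under $\circ$. The Jordan algebra generated by $\cT$ is denoted by $\Jor(\cT)$. A Jordan conditional expectation is a unital positive map $E:\M_h\to\J$ with $E(A\circ B)=A\circ E(B)$ for $A\in\J$ and $B\in\M_h$.

\begin{defn}\label{def:stat}
A set $\cT\subset\M_h$ is a \emph{minimal sufficient statistic} for $\cS$ if the following hold:
\begin{description}
\item[(i)] There is a sufficient faithful normal Jordan conditional expectation onto $\Jor(\cT)$.
\item[(ii)] Every sufficient map fixes $\Jor(\cT)$ pointwise.
\end{description}
\end{defn}

In this case a subset of $\M$ is sufficient exactly when it contains $\Jor(\cT)$. Hence $\Jor(\cT)$ is the minimal sufficient Jordan algebra. Likewise, the $\sigma$-weakly closed unital real and complex $*$-algebras generated by $\cT$ are the minimal sufficient ones of their kind. For models consisting of states, the complex algebra is also minimal sufficient in the completely positive sense \cite[Section 3.2]{JencovaLuijk}.

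\begin{defn}
A density $\rho$ is \emph{admissible} if $\M$ is of type I or $\rho\in L^2$.
\end{defn}

Every density on $\BH$ is admissible. We shall use Sakai's two Radon--Nikodym theorems \cite[1.24.3 and 1.24.4]{Sakai}: if $0\le\sigma\le c\rho$ are normal functionals on any von Neumann algebra, then
\begin{equation}\label{eq:sakai}
\sigma=R\rho R=L\circ\rho\qquad\text{for some }0\le R\le\sqrt c\,I,\quad 0\le L\le cI.
\end{equation}
These operators are unique when $\rho$ is faithful. Our first theorem is the quantum Halmos--Savage--Bahadur theorem.

\begin{thm}\label{thm:ensemble}
Let $\cS=\{\rho_i\}$ be a finite or countable family of densities, let $p_i>0$ with $\sum_ip_i=1$, and assume that $\bar\rho=\sum_ip_i\rho_i$ is admissible. Define $R_i\ge0$ by $\rho_i=R_i\bar\rho R_i$. Then $\{R_i\}$ is a minimal sufficient statistic for $\cS$.
\end{thm}

The restriction to countable families of states costs nothing.

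\begin{cor}\label{cor:general}
Let $\cS$ be any model on a type I algebra, and let $\{X_k\}\subset\cS$ be a countable set with the same closed linear span as $\cS$. Let $\{\rho_i\}$ consist of the nonzero positive and negative parts of the $X_k$, normalized to trace one. Then the operators $R_i$ of Theorem \ref{thm:ensemble} form a minimal sufficient statistic for $\cS$.
\end{cor}

We turn to models with a prescribed reference density $\rho\in\cS$, which may be degenerate. Suppose that each $X\in\cS$ is given as $R_X\rho R_X$ with $R_X\in\M_+$, or as $L_X\circ\rho$ with $L_X\in\M_h$. We always take the \emph{minimal} solution. This is the smallest $R_X$ in the operator order, or the $L_X$ with $\kappa L_X\kappa=0$, where $\kappa=I-\supp\rho$. Appendix \ref{app:minimal} shows that these choices exist and that in finite dimensions they are the choices of \cite{Yamagata}. The set $\cR$ of these operators is the likelihood-ratio set.

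\begin{thm}\label{thm:reference}
Let $\cS$ be a model with admissible reference density $\rho$ and likelihood-ratio set $\cR$. Choose a finite or countable set $\{T_k\}\subset\cR$ that generates $\Jor(\cR)$, and numbers $c_k>0$ with $\sum_kc_k\|T_k\|^2<1$. Then the equations
\begin{equation}\label{eq:D}
\tilde\rho=\rho+\sum_kc_kT_k\tilde\rho T_k,\qquad \rho=D\circ\tilde\rho
\end{equation}
have a unique solution $\tilde\rho\in L^1$, $D\in\M_h$. The set $\cR\cup\{D\}$ is a minimal sufficient statistic for $\cS$.
\end{thm}

A set $\{T_k\}$ as above exists because the predual is separable. In finite dimensions one may take a maximal linearly independent subset of $\cR$. For two states there are further natural pairs of generators.

\begin{thm}\label{thm:pair}
\begin{description}
\item[(i)] Let $\rho$ be a faithful admissible density, and let $\sigma\le c\rho$ be a density. Then the operators $R,L$ of (\ref{eq:sakai}) form a minimal sufficient statistic for $\{\rho,\sigma\}$.
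\item[(ii)] Let $\rho_0,\rho_1$ be densities, put $\rho_t=(1-t)\rho_0+t\rho_1$, and assume that $\rho_{1/2}$ is admissible. For $0<t<1$ define $L_t\in\M_h$ by $\rho_1-\rho_0=L_t\circ\rho_t$. Then, for any $0<s<t<1$, the operators $L_s,L_t$ form a minimal sufficient statistic for $\{\rho_0,\rho_1\}$.
\end{description}
\end{thm}

Next let $\N$ be an arbitrary von Neumann algebra and let $\beta:\N\to\M$ be a normal unital positive map. We write $\beta_*X$ for the functional $B\mapsto X[\beta(B)]$. The map $\beta$ is \emph{reversible} for $\cS$ if there is a normal unital positive map $\gamma:\M\to\N$ such that $\beta\gamma$ is sufficient. The fidelity and the SLD Fisher information are
\begin{equation}\label{eq:FG}
F(\rho,\sigma)=\frac12\inf_{A}\bigl\{\rho[A]+\sigma[A^{-1}]\bigr\},\qquad
G_\rho(X)=\sup_{A=A^*}\bigl\{2X[A]-\rho[A^2]\bigr\},
\end{equation}
where the infimum is over positive invertible $A$. On $\BH$ the first formula gives $\|\rho^{1/2}\sigma^{1/2}\|_1$ \cite{Alberti}.

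\begin{thm}\label{thm:rev}
In the settings of Theorem \ref{thm:ensemble}, Theorem \ref{thm:pair}(i) and Theorem \ref{thm:pair}(ii), respectively, $\beta$ is reversible if and only if
\begin{description}
\item[(a)] $\sum_ip_iF(\beta_*\bar\rho,\beta_*\rho_i)=\sum_ip_iF(\bar\rho,\rho_i)$;
\item[(b)] $F(\beta_*\rho,\beta_*\sigma)=F(\rho,\sigma)$ and $G_{\beta_*\rho}(\beta_*\sigma)=G_\rho(\sigma)$;
\item[(c)] $G_{\beta_*\rho_u}(\beta_*\rho_1-\beta_*\rho_0)=G_{\rho_u}(\rho_1-\rho_0)$ for $u=s$ and $u=t$.
\end{description}
\end{thm}

If $\beta$ is completely positive and reversible, then $\gamma$ can be taken completely positive \cite[Section 3.1]{JencovaLuijk}. So Theorem \ref{thm:rev} also characterizes Petz recoverability of quantum channels. The last theorem concerns the admissibility hypothesis.

\begin{thm}\label{thm:sharp}
\begin{description}
\item[(i)] Let $1\le p<2$ and let $\M$ be the hyperfinite II$_1$ factor. For each of Theorem \ref{thm:ensemble}, Theorem \ref{thm:reference} and Theorem \ref{thm:pair}(i), there is a two-element model in $L^p$ that satisfies every hypothesis except admissibility, and whose proposed statistic lies in a von Neumann subalgebra that is not sufficient.
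\item[(ii)] A von Neumann algebra with separable predual satisfies the conclusion of Theorem \ref{thm:ensemble} for all ensembles of normal states if and only if it is of type I.
\end{description}
\end{thm}

\section{Likelihood-type operators under positive maps\label{sec:maps}}

In this section we prove that sufficient maps fix the likelihood-type operators. This will give condition (ii) of Definition \ref{def:stat}.

A unital positive map $\beta$ satisfies $\beta(A)^2\le\beta(A^2)$ for self-adjoint $A$, and $\beta(A)^{-1}\le\beta(A^{-1})$ for positive invertible $A$. These are the inequalities of Kadison and Choi \cite{Choi}. By (\ref{eq:FG}), $\beta_*$ therefore does not decrease $F$ and does not increase $G$.

We also recall a standard consequence. Let $\cD_\beta$ be the set of self-adjoint $A$ with $\beta(A^2)=\beta(A)^2$. Applying Kadison's inequality to $A+tB$ and letting $t\to0$ from both sides shows that $A\in\cD_\beta$ if and only if
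\begin{equation}\label{eq:mult}
\beta(A\circ B)=\beta(A)\circ\beta(B)\qquad\text{for all self-adjoint }B.
\end{equation}
Then $\beta(A^n)=\beta(A)^n$ for all $n$, so $A^2\in\cD_\beta$. Hence, for normal $\beta$, the set $\cD_\beta$ is a Jordan algebra and $\beta$ is a Jordan homomorphism on it.

\begin{lem}\label{lem:transport}
Let $\beta$ be a normal unital positive map between arbitrary von Neumann algebras, let $\rho$ be a normal state, and put $\rho'=\beta_*\rho$ and $X'=\beta_*X$. Assume one of the following:
\begin{description}
\item[(i)] $X=T\circ\rho$ and $X'=T'\circ\rho'$ with $T,T'$ self-adjoint, and $G_{\rho'}(X')=G_\rho(X)$.
\item[(ii)] $X=T\rho T$ and $X'=T'\rho'T'$ with $T,T'\ge0$, and $F(\rho',X')=F(\rho,X)$.
\end{description}
Then $\rho[(\beta(T')-T)^2]=0$ and $\rho[\beta(T'^2)-\beta(T')^2]=0$.
\end{lem}

\begin{proof}
In case (i), $2X[A]-\rho[A^2]=\rho[T^2]-\rho[(A-T)^2]$. So $G_\rho(X)=\rho[T^2]$, and the supremum is attained at $A=T$. The same applies to the primed objects, which gives
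\[
G_{\rho'}(X')=2X[\beta(T')]-\rho[\beta(T'^2)]
=G_\rho(X)-\rho[(\beta(T')-T)^2]-\rho[\beta(T'^2)-\beta(T')^2].
\]
Both subtracted terms are nonnegative, so both vanish.

In case (ii), every positive invertible $A$ satisfies
\begin{equation}\label{eq:fid}
\rho[A]+X[A^{-1}]=2\rho[T]+\rho[(A-T)A^{-1}(A-T)].
\end{equation}
For $A=T+\varepsilon I$ the last term is at most $\varepsilon$. Hence $F(\rho,X)=\rho[T]$, and similarly $F(\rho',X')=\rho'[T']$. Now take $A=\beta(T'+\varepsilon I)$. By Choi's inequality,
\[
\rho[A]+X[A^{-1}]\le\rho'[T'+\varepsilon I]+X'[(T'+\varepsilon I)^{-1}]\le2\rho'[T']+\varepsilon=2\rho[T]+\varepsilon .
\]
Then (\ref{eq:fid}) gives $\rho[(A-T)^2]\le\varepsilon\|A\|$, and the first assertion follows as $\varepsilon\to0$. It implies $\rho[\beta(T')^2]=\rho[T^2]$. Since $\rho[T^2]=X[I]=X'[I]=\rho[\beta(T'^2)]$, the second assertion follows.
\end{proof}

For a sufficient map $\alpha$, let $\Fix\alpha$ be its set of fixed points, and let $\cI_\alpha$ be the closed space of all $X\in L^1_h$ with $X[\alpha(\cdot)]=X[\cdot]$. Part (ii) below is classical in substance \cite{EffrosStormer}, and part (iii) extends a finite-dimensional result of \cite{Yamagata}.

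\begin{lem}\label{lem:fixed}
Let $\alpha$ be sufficient for a model $\cS$.
\begin{description}
\item[(i)] If $X\in\cI_\alpha$, then $X_\pm\in\cI_\alpha$. The map $\alpha$ is faithful and normal.
\item[(ii)] $\Fix\alpha$ is a Jordan algebra. For $A\in\Fix\alpha$ we have $\alpha(A\circ B)=A\circ\alpha(B)$, and $\cI_\alpha$ is invariant under $X\mapsto A\circ X$ and $X\mapsto AXA$.
\item[(iii)] Let $\rho,X\in\cI_\alpha$ with $\rho$ a density. If $X$ has a bounded SLD or square-root likelihood ratio with respect to $\rho$, then the minimal one belongs to $\Fix\alpha$.
\end{description}
\end{lem}

\begin{proof}
We first prove (i). The functional $X$ is the difference of the positive functionals $X_\pm[\alpha(\cdot)]$, whose norms add up to $\|X\|_1$. The Jordan decomposition in $\M^*$ is unique, so $X_\pm\in\cI_\alpha$. Summing positive multiples of $|X|$ over a countable dense subset of $\cS$, we find a faithful density $\omega\in\cI_\alpha$. Hence $\alpha$ is faithful. If $B_\lambda\uparrow B$, then $\sup_\lambda\alpha(B_\lambda)\le\alpha(B)$. The two sides have the same expectation under $\omega$, so they are equal and $\alpha$ is normal. For the same reason,
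\begin{equation}\label{eq:sub}
\alpha(B)\ge B\ \text{ or }\ \alpha(B)\le B\qquad\Longrightarrow\qquad\alpha(B)=B.
\end{equation}

For (ii), let $A\in\Fix\alpha$. Kadison's inequality and (\ref{eq:sub}) give $\alpha(A^2)=A^2$. The assertions now follow from (\ref{eq:mult}) and the identity $ABA=2A\circ(A\circ B)-A^2\circ B$.

For (iii), let $T$ be the operator in question, and put $s=\supp\rho$ and $\kappa=I-s$. Lemma \ref{lem:transport} with $\beta=\alpha$ and $T'=T$ gives $\alpha(T)s=Ts$. If $T$ is a square-root likelihood ratio, then $\alpha(T)$ is another one. So $\alpha(T)\ge T$ by minimality, and (\ref{eq:sub}) applies. Suppose that $T$ is an SLD. From $\rho[\alpha(\kappa)]=0$ we get $\alpha(\kappa)\le\kappa$, so $\kappa\in\Fix\alpha$. Then $\kappa\alpha(T)\kappa=\alpha(\kappa T\kappa)=0$, and again $\alpha(T)=T$.
\end{proof}

\section{Factorization derived from a balance equation\label{sec:balance}}

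The goal of this section is to construct a conditional expectation from the equation
\begin{equation}\label{eq:balance}
\sum_ka_k\rho a_k=K\circ\rho,\qquad a_k,K\in\M_h,
\end{equation}
which we call a \emph{balance equation}. The sum is finite or converges in $L^1$. We do not assume that $\sum_ka_k^2$ is bounded. A positive self-adjoint operator is said to be affiliated with a Jordan algebra if its spectral projections lie in that algebra.

\begin{thm}\label{thm:factor}
Let $\rho\in L^2$ be a faithful density satisfying (\ref{eq:balance}). Let $\J$ be a Jordan algebra with $K\in\J$ and $a_k\J a_k\subset\J$ for all $k$. Then
\[
\rho=hw,
\]
where $h$ and $w$ are strongly commuting injective positive self-adjoint operators, $h$ is affiliated with $\J$, and $w$ is affiliated with $\{K,a_1,a_2,\dots\}'\cap\M$.
\end{thm}

Steps 1 and 2 of the proof adapt familiar ideas from the Perron--Frobenius and ergodic theory of positive maps \cite{EvansHK,Frigerio}. The main difficulty is to place $h$ in the Jordan algebra, which need not contain any nonzero element of $L^2$. This is done in Steps 3 and 4.

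\begin{proof}
\emph{Step 1: a symmetric semigroup.} Put
\[
\Lambda_m(x)=\sum_{k\le m}a_kxa_k,\qquad\cL_m(x)=\Lambda_m(x)-K\circ x .
\]
These maps are bounded on $L^1$, $L^2$ and $\M$, and they are symmetric for the trace pairing. The map $x\mapsto-K\circ x$ generates the semigroup $x\mapsto e^{-tK/2}xe^{-tK/2}$. By the Lie product formula, $e^{t\cL_m}$ is completely positive for $t\ge0$. Since $\cL_m\rho\le0$, we have
\[
e^{t\cL_m}\rho=\rho+\int_0^te^{u\cL_m}\cL_m\rho\,du\le\rho .
\]
Hence $\|e^{t\cL_m}x\|_2\le\|\rho\|_2$ for all $t\ge0$ whenever $0\le x\le\rho$. Such $x$ span $\rho^{1/2}\M\rho^{1/2}$, which is dense in $L^2$. The spectral theorem now shows that $\cL_m\le0$ as an operator on $L^2$.

The map $\Lambda_m$ preserves positivity. Writing $x=x_+-x_-$ for $x\in L^2_h$, we obtain
\[
|\langle x,\Lambda_mx\rangle|\le\langle|x|,\Lambda_m|x|\rangle\le\tau(Kx^2).
\]
So $\Lambda_m$ has norm at most $\|K\|$ on $L^2$. For $x\in L^2_+$, the sequence $\Lambda_mx$ is increasing and bounded in $L^2$. It converges, because $\|y'-y\|_2^2\le\|y'\|_2^2-\|y\|_2^2$ whenever $0\le y\le y'$. Thus $\cL_m$ converges strongly to a bounded operator $\cL\le0$, and $\cL\rho=0$.

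Let $P$ be the orthogonal projection onto $\ker\cL$. Then $e^{t\cL_m}\to e^{t\cL}$ strongly as $m\to\infty$, and $e^{t\cL}\to P$ strongly as $t\to\infty$. All these operators are contractions on a separable Hilbert space. We can therefore choose
\begin{equation}\label{eq:Sj}
S_j=e^{t_j\cL_{m_j}}\quad\text{such that}\quad S_j\to P\ \text{ strongly on }L^2 .
\end{equation}
In particular, $P$ is completely positive.

\emph{Step 2: the kernel and the commutant.} The map $b\mapsto\rho^{1/2}b\rho^{1/2}$ is a complete order isomorphism of $\M$ onto the span of $\{x:0\le x\le\rho\}$. Since $P\rho=\rho$, the formula
\[
\rho^{1/2}Q(b)\rho^{1/2}=P(\rho^{1/2}b\rho^{1/2})
\]
defines an idempotent unital completely positive map $Q$ on $\M$. It preserves the faithful normal positive functional
\[
\psi(b)=\tau(\rho^2b)=\langle\rho,\rho^{1/2}b\rho^{1/2}\rangle ,
\]
which is finite because $\rho\in L^2$. So $Q$ is faithful and normal. If $Q(b)=b$, then $Q(b^*b)\ge b^*b$, and applying $\psi$ gives equality. Hence the range $\cF$ of $Q$ is a von Neumann subalgebra, and $Q$ is the $\psi$-preserving conditional expectation onto it. By Takesaki's theorem \cite{Takesaki}, $Q$ commutes with the modular group $b\mapsto\rho^{2it}b\rho^{-2it}$.

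If $b\in\cF$ is entire for this group, then $b\rho^{1/2}=\rho^{1/2}b'$ for some $b'\in\cF$. Thus $b\rho b^*\in\rho^{1/2}\cF\rho^{1/2}\subset\ker\cL$. Every element of $\cF$ is a strong limit of a bounded sequence of entire elements of $\cF$. It follows that $\cL(q\rho q)=0$ for each projection $q\in\cF$.

Compressing this equation by $q^\perp=I-q$ gives $\sum_kq^\perp a_kq\rho qa_kq^\perp=0$. As $\rho$ is faithful, $q^\perp a_kq=0$ for all $k$. Multiplying $\cL(q\rho q)=0$ by $q^\perp$ on the left and by $Kq^\perp$ on the right now gives $q^\perp Kq\rho qKq^\perp=0$, so $q^\perp Kq=0$. Therefore
\begin{equation}\label{eq:comm}
\cF\subset\{K,a_1,a_2,\dots\}'.
\end{equation}

\emph{Step 3: construction of $h$ and $w$.} Put $e_n=1_{[1/n,\infty)}(\rho)\in L^2$, $g_n=\rho^{-1}e_n\in\M$ and $f_n=Q(g_n)$. The sequence $f_n$ is positive and increasing. Each $f_n$ is fixed by the modular group, so it commutes with the spectral projections of $\rho$. Consequently
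\[
f_mf_n=Q(f_mg_n)=Q(g_nf_m)=f_nf_m,\qquad Pe_n=f_n\rho .
\]
Identify the abelian von Neumann algebra generated by the $f_n$ and the spectral projections of $\rho$ with $L^\infty(\Omega,\nu)$, where the probability measure $\nu$ represents the state $\rho[\cdot]$. Define measurable functions $f=\sup_nf_n$ and $h=f\rho$. By monotone convergence,
\begin{equation}\label{eq:mass}
\int h\,d\nu=\lim_n\langle\rho,Pe_n\rangle=\lim_n\tau(\rho e_n)=1 .
\end{equation}
So $f$ is finite almost everywhere, and it is affiliated with $\cF$. Its kernel projection $q\in\cF$ satisfies $Q(qg_nq)=qf_nq=0$. Hence $qe_n=0$ for all $n$, and $q=0$. Put $w=f^{-1}$. In view of (\ref{eq:comm}), it remains only to show that $z:=(I+h)^{-1}$ belongs to $\J$.

\emph{Step 4: affiliation of $h$.} Each $\cL_m$ leaves $\J$ invariant. So $x_j=S_j(I)$ is a positive element of $\J$, and
\[
\rho[x_j]=\tau(S_j\rho)\le1 .
\]
After passing to a subsequence, $(I+x_j)^{-1}$ converges $\sigma$-weakly to some $r\in\J$. We show that $r=z$.

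From $x_j\ge S_je_n\ge0$ we get $(I+x_j)^{-1}\le(I+S_je_n)^{-1}$. By (\ref{eq:Sj}) and the resolvent identity, the uniformly bounded operators $(I+S_je_n)^{-1}-(I+f_n\rho)^{-1}$ tend to zero in $L^2$ as $j\to\infty$, and hence $\sigma$-weakly. Thus $r\le(I+f_n\rho)^{-1}$ for all $n$, and $r\le z$.

For the converse, put $p=1_{[0,N]}(h)$, $b=(I+h)p$ and $y=I+x_j$. Then
\[
by^{-1}b-2b+pyp=(b-yp)^*y^{-1}(b-yp)\ge0 .
\]
The projection $p$ commutes with $\rho$, so $\rho[pyp]\le\rho[p]+\rho[x_j]\le\rho[p]+1$. Letting $j\to\infty$ gives $\rho[brb]\ge2\rho[b]-\rho[p]-1$. Since $bzb=b$, $b\rho b\ge p\rho$ and $z-r\ge0$, we obtain
\[
0\le\tau\bigl(p\rho\,(z-r)\bigr)\le\rho[b(z-r)b]\le1+\rho[p]-\rho[b]=1-\int_{\{h\le N\}}h\,d\nu .
\]
By (\ref{eq:mass}), the right side tends to zero as $N\to\infty$. Hence $\rho[z-r]=0$, and $z=r\in\J$.
\end{proof}

The next lemma can be deduced from the Jordan version of Takesaki's theorem due to Haagerup and St{\o}rmer \cite{HS95}. We give a direct proof, which uses the separation argument behind Sakai's linear Radon--Nikodym theorem.

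\begin{lem}\label{lem:CE}
Let $\J$ be a Jordan algebra and let $\rho=hw$ be a faithful density, where $h$ and $w$ are injective positive self-adjoint operators affiliated with $\J$ and $\J'\cap\M$, respectively. Then there is a faithful normal Jordan conditional expectation $E$ onto $\J$ with $\rho\in\cI_E$.
\end{lem}

\begin{proof}
Fix $n$, and put $p=1_{[1/n,n]}(h)\in\J$ and $\J_n=p\J p\subset\J$. The operator $\chi=wp=\rho h^{-1}p$ lies in $L^1_+$, has support $p$, and commutes with $\J_n$. Let $b\in\M$ with $0\le b\le p$. We claim that some $c\in\J_n$ with $0\le c\le p$ satisfies
\begin{equation}\label{eq:proj}
\chi[c\circ a]=\chi[b\circ a]\qquad(a\in\J_n).
\end{equation}
As $c$ varies, the functionals $a\mapsto\chi[c\circ a]$ form a convex set that is compact for pointwise convergence on $\J_n$. If the claim failed, the Hahn--Banach theorem would give $a\in\J_n$ with $\chi[b\circ a]>\chi[c\circ a]$ for all such $c$. For $c=\supp a_+$ this reads $\chi[b\circ a]>\chi[a_+]$. But $\chi a_\pm\ge0$, so
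\[
\chi[b\circ a]=\tau(\chi a_+b)-\tau(\chi a_-b)\le\chi[a_+].
\]
This proves the claim.

Since $\chi$ is faithful on $p\M p$, equation (\ref{eq:proj}) has at most one solution $c\in\J_n$. It therefore defines a positive linear map $E_n:p\M_hp\to\J_n$ that fixes $\J_n$. Taking $a=hp$ gives $\rho[E_n(b)]=\rho[b]$.

As $n\to\infty$, we have $p\uparrow I$. Let $E$ be a pointwise $\sigma$-weak cluster point of the positive contractions $B\mapsto E_n(pBp)$. Then $E$ is positive, has range in $\J$, fixes $\J$, and preserves $\rho$. Lemma \ref{lem:fixed}, applied to the model $\{\rho\}$, gives the remaining properties.
\end{proof}

Combining the two results, we obtain the form in which they will mostly be used.

\begin{cor}\label{cor:balance}
If a faithful density $\rho\in L^2$ satisfies (\ref{eq:balance}), then $\Jor(K,a_1,a_2,\dots)$ is the range of a faithful normal Jordan conditional expectation that preserves $\rho$.
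\end{cor}

\section{Minimal sufficient algebras via likelihood-type operators\label{sec:min}}

We now prove the generation theorems. Their conclusions concern normal functionals and do not depend on the trace. By Appendix \ref{app:typeI}, we may therefore assume that the admissible density belongs to $L^2$.

\begin{proof}[Proof of Theorem \ref{thm:ensemble} and Corollary \ref{cor:general}]
The density $\bar\rho$ is faithful by the support convention, and $\rho_i\le p_i^{-1}\bar\rho$. So the $R_i$ exist and are unique. Equation (\ref{eq:balance}) holds for $\bar\rho$ with $a_i=\sqrt{p_i}R_i$ and $K=I$. Corollary \ref{cor:balance} gives a Jordan conditional expectation $E$ onto $\Jor(\{R_i\})$ that preserves $\bar\rho$. By Lemma \ref{lem:fixed}(ii), it also preserves each $\rho_i=R_i\bar\rho R_i$.

Conversely, a sufficient map preserves $\bar\rho$. By Lemma \ref{lem:fixed}(ii) and (iii), it fixes $\Jor(\{R_i\})$. This proves the theorem.

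In the corollary, Lemma \ref{lem:fixed}(i) shows that $\cS$ and $\{\rho_i\}$ have the same sufficient maps, so the theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reference}]
The positive map $\Lambda(x)=\sum_kc_kT_kxT_k$ has norm less than one on $L^1$ and on $L^2$. The first equation in (\ref{eq:D}) therefore has the unique solution
\[
\tilde\rho=\sum_{n\ge0}\Lambda^n(\rho)\in L^1\cap L^2,\qquad\tilde\rho\ge\rho .
\]
Let $q=I-\supp\tilde\rho$. Compressing that equation by $q$ gives $q\rho=0$ and $qT_kq^\perp=0$ for all $k$. Hence $q$ commutes with $\cR$, and $qX=0$ for every $X\in\cS$. So $q=0$, and $\tilde\rho$ is faithful. By (\ref{eq:sakai}), the second equation has a unique solution $D$, and $0\le D\le I$. Now
\[
\sum_kc_kT_k\tilde\rho T_k=(I-D)\circ\tilde\rho
\]
is a balance equation for the density $\tilde\rho/\tau(\tilde\rho)$. Corollary \ref{cor:balance} gives a Jordan conditional expectation onto $\Jor(\cR\cup\{D\})$ that preserves $\tilde\rho$. By Lemma \ref{lem:fixed}(ii), it preserves $\rho=D\circ\tilde\rho$, and then every $R_X\rho R_X$ and $L_X\circ\rho$. Thus it is sufficient.

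Conversely, let $\alpha$ be sufficient. Lemma \ref{lem:fixed}(iii) gives $\cR\subset\Fix\alpha$. By part (ii) of that lemma, $\Lambda^n(\rho)\in\cI_\alpha$ for all $n$, so $\tilde\rho\in\cI_\alpha$. A second use of part (iii) gives $D\in\Fix\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
In both cases, condition (ii) of Definition \ref{def:stat} follows from Lemma \ref{lem:fixed}. It remains to construct the conditional expectations.

In case (i), $R\rho R=L\circ\rho$ is a balance equation. The expectation given by Corollary \ref{cor:balance} preserves $\rho$, and hence also $\sigma=L\circ\rho$.

In case (ii), the operators $L_s,L_t$ exist by (\ref{eq:sakai}), because multiples of $\rho_s$ and of $\rho_t$ dominate both endpoints. Put
\[
K_0=I+(t-s)L_s,\qquad K_1=I+(s-t)L_t,\qquad\J=\Jor(K_0,K_1)=\Jor(L_s,L_t).
\]
Then $\rho_t=K_0\circ\rho_s$ and $\rho_s=K_1\circ\rho_t$. In $\mathbb M_2(\M)$, consider
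\[
\hat\rho=\frac12\begin{pmatrix}\rho_s&0\\0&\rho_t\end{pmatrix},\qquad
a=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad
K=\begin{pmatrix}K_0&0\\0&K_1\end{pmatrix}.
\]
We have $a\hat\rho a=K\circ\hat\rho$. The Jordan algebra $\J\oplus\J$ contains $K$ and is invariant under $x\mapsto axa$. Theorem \ref{thm:factor} gives $\hat\rho=hw$ with $h=h_0\oplus h_1$, where $h_0,h_1$ are affiliated with $\J$.

Since $\hat\rho$ and $h$ are block diagonal, so is $w=w_0\oplus w_1$. Commutation with $a$ gives $w_0=w_1$. Commutation with $K$ then shows that $w_0$ is affiliated with $\J'\cap\M$. Lemma \ref{lem:CE} applies to $\rho_s=2h_0w_0$. The resulting expectation preserves $\rho_s$ and $L_s\circ\rho_s=\rho_1-\rho_0$, and hence it preserves $\rho_0$ and $\rho_1$.
\end{proof}

\section{Reversibility via fidelity and SLD Fisher information\label{sec:rev}}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
If $\beta$ is reversible, the stated equalities follow from the monotonicity of $F$ and $G$ under $\beta_*$ and $\gamma_*$.

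Conversely, assume the equalities. In case (a), monotonicity forces equality in each summand. Let $\omega$ denote $\bar\rho$, $\rho$ or $\rho_s$ in the three cases. Let $\cT$ be the corresponding minimal sufficient statistic, and let $E$ be the sufficient conditional expectation onto $\Jor(\cT)$.

Put $e=\supp\beta_*\omega$. Since $\omega$ is faithful, $\beta(I-e)=0$. So the restriction $\beta_0$ of $\beta$ to $e\N e$ is unital, and it is faithful by the choice of $e$. The domination relations between the states persist under $\beta_*$. By (\ref{eq:sakai}), each $T\in\cT$ therefore has a counterpart $T'\in e\N e$, defined by the same equation for the image functionals. The reference densities on $\M$ are faithful, so Lemma \ref{lem:transport} gives
\[
\beta_0(T')=T,\qquad T'\in\cD_{\beta_0}.
\]

On $\cD_{\beta_0}$, the map $\beta_0$ is a normal Jordan homomorphism, and it is injective because $\beta_0$ is faithful. By functional calculus it is an isometric order isomorphism onto its range. The unit ball of the range is $\sigma$-weakly compact, so the range is $\sigma$-weakly closed by the Krein--\v{S}mulian theorem. Hence the range contains $\Jor(\cT)$.

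Let $\theta$ be the inverse of $\beta_0|_{\cD_{\beta_0}}$, and put
\[
\gamma(B)=\theta(E(B))+\omega[B](I-e)\qquad(B\in\M_h).
\]
This map is unital and positive, and $\beta\gamma=E$. The state $\beta_*\omega$ is faithful on $e\N e$, and its composition with $\theta E$ is the normal state $\omega$. As in Lemma \ref{lem:fixed}(i), it follows that $\theta E$ is normal. The complex-linear extension of $\gamma$ is the required map.
\end{proof}

\section{Sharpness of square integrability\label{sec:sharp}}

In this section we prove Theorem \ref{thm:sharp}. The construction is modeled on a transient Markov chain with two ways of escaping to infinity. Such a chain has a nonconstant bounded harmonic function, whose analogue here is a second solution of a balance equation.

\begin{lem}\label{lem:counter}
Let $1\le p<2$ and let $\M$ be the hyperfinite II$_1$ factor. There are faithful densities $\rho,\sigma\in L^p$, a von Neumann subalgebra $\N$, and $R,K\in\N_+$ with $R$ invertible, such that $\sigma=R\rho R=K\circ\rho\le c\rho$ for some $c$, and $\N$ is not sufficient for $\{\rho,\sigma\}$.
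\end{lem}

\begin{proof}
\emph{Step 1: a first solution.} Let $\vartheta>0$ satisfy $\vartheta+\vartheta^2=1$, and choose $\lambda>1$ with $\lambda^p\vartheta<1<\lambda^2\vartheta$. In a copy $\M_0$ of the hyperfinite II$_1$ factor, take orthogonal projections $q_n$ $(n\ge0)$ of normalized trace $\vartheta^{n+2}$. Their sum is $I$. Each $q_n$ splits as $q_{n,1}+q_{n,2}$ with $q_{n,j}$ equivalent to $q_{n+j}$. For $j=1,2$, let $v_j$ be the sum over $n$ of partial isometries with initial projection $q_{n,j}$ and final projection $q_{n+j}$. Put $\eta=\sum_n\lambda^nq_n\in L^p$. Then $\|v_j\|=1$ and $v_1^*v_1+v_2^*v_2=I$.

Identify $\M$ with $\M_0\otimes\mathbb M_2$, and $\M_0$ with $\M_0\otimes I$. Let $U,Z\in I\otimes\mathbb M_2$ be two anticommuting Pauli matrices. Define
\[
u=q_0U,\qquad v_0=6I+u,\qquad v_{-j}=v_j^*,\qquad\mu_j=\lambda^{-j},\qquad\partial_jx=v_jx-\mu_jxv_j ,
\]
where indices now run from $-2$ to $2$. Then $\partial_j\eta=0$ for all $j$. The matrix $C_{jk}=2/(\mu_j+\mu_k)$ is positive definite, being the Gram matrix of the functions $\sqrt2e^{-\mu_jt}$ on $(0,\infty)$. Put
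\[
R=\sum_jv_j\ge I,\qquad K=\sum_{j,k}C_{jk}v_j^*v_k\ge0,\qquad\cL(x)=RxR-K\circ x .
\]
Both $R$ and $K$ belong to $\N:=\{U\}'\cap\M$. From $(v_j^*v_k)\circ\eta=\frac12(\mu_j+\mu_k)v_j^*\eta v_k$ we get $\cL\eta=0$. Moreover,
\begin{equation}\label{eq:dom}
R\eta R\le5\sum_jv_j^*\eta v_j=5\sum_j\lambda^j\eta^{1/2}v_j^*v_j\eta^{1/2}\le c'\eta
\end{equation}
for some constant $c'$.

\emph{Step 2: a spectral gap.} We use a sum-of-squares identity of the kind known for KMS-symmetric generators; compare \cite{VernooijWirth}. For $x\in L^2_h$,
\[
\langle\partial_jx,\partial_kx\rangle=\tau(v_j^*v_kx^2)+\mu_j\mu_k\tau(v_kv_j^*x^2)-(\mu_j+\mu_k)\tau(xv_j^*xv_k).
\]
Since $C_{jk}\mu_j\mu_k=C_{-k,-j}$ and $v_kv_j^*=v_{-k}^*v_{-j}$, summation gives
\[
\sum_{j,k}C_{jk}\langle\partial_jx,\partial_kx\rangle=2\tau(Kx^2)-2\tau(xRxR)=-2\langle x,\cL x\rangle .
\]
Also $\|v_1x\|_2^2+\|v_2x\|_2^2=\|x\|_2^2$ and $\|xv_j\|_2\le\|x\|_2$ for $j=1,2$. The triangle inequality in $L^2\oplus L^2$ therefore gives
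\begin{equation}\label{eq:gap}
\bigl(\|\partial_1x\|_2^2+\|\partial_2x\|_2^2\bigr)^{1/2}\ge\bigl(1-\sqrt{\lambda^{-2}+\lambda^{-4}}\bigr)\|x\|_2 .
\end{equation}
The constant is positive, because $\lambda^{-2}<\vartheta$. Hence $\cL\le-\delta$ on $L^2_h$ for some $\delta>0$.

\emph{Step 3: a second solution.} Put $x_0=\eta Z$. We claim that $\cL x_0$ is bounded. Expand $\cL x_0$ using $v_0=6I+u$. The terms without $u$ cancel, because $Z$ commutes with $\M_0$ and the computation of $\cL\eta=0$ remains valid with $v_0$ replaced by $6I$. Each other term contains $u$ and a single factor $\eta$. The relations $\partial_j\eta=0$ allow us to move $\eta$ next to $u$, and $u\eta=\eta u=u$. This proves the claim.

The trace is finite, so $\cL x_0\in L^2_h$. By Step 2, as $t\to\infty$,
\[
e^{t\cL}x_0=x_0+\int_0^te^{s\cL}\cL x_0\,ds\longrightarrow x:=x_0+y\quad\text{in }L^1,
\]
where $y\in L^2_h$ and $\cL x=0$. The semigroup $e^{t\cL}$ is positive, fixes $\eta$, and commutes with conjugation by $U$. Hence $-\eta\le x\le\eta$ and $UxU=-x$. In particular, $\tau(xB)=0$ for all $B\in\N$. Put
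\[
\rho=\frac{\eta+x/2}{\tau(\eta)},\qquad\sigma=R\rho R=K\circ\rho .
\]
Then $\rho$ is a faithful density in $L^p$, and (\ref{eq:dom}) shows that a multiple of $\rho$ dominates $\sigma$.

\emph{Step 4: failure of sufficiency.} Suppose that $\N$ is sufficient for $\{\rho,\sigma\}$. By \cite[Section 3.2]{JencovaLuijk}, $\N$ contains the minimal sufficient von Neumann subalgebra $\mathcal A$, which is the range of a normal completely positive conditional expectation preserving $\rho$ and $\sigma$. By Lemma \ref{lem:fixed}(iii), $R\in\mathcal A$.

Apply Takesaki's theorem to this expectation on $\M$ and to its restriction to $\N$. The restriction of the state $\rho$ to $\N$ has density $\eta/\tau(\eta)$. So conjugation by $\rho^{it}$ and conjugation by $\eta^{it}$ both leave $\mathcal A$ invariant, and both restrict to the modular group of $\rho|_{\mathcal A}$.

Since $\eta^{it}R\eta^{-it}=\sum_j\lambda^{ijt}v_j$, each $v_j$ lies in $\mathcal A$. Thus $\rho^{it}v_j\rho^{-it}=\lambda^{ijt}v_j$, which means $\partial_j\rho=0$. Hence $\partial_jx=0$ for all $j$. For $j=1,2$ we also have $\partial_jx_0=0$, so $y=0$ by (\ref{eq:gap}). But then
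\[
0=\partial_0x=\partial_0x_0=q_0(UZ-ZU)\ne0,
\]
a contradiction. Finally, rescaling $R$ and $K$ makes $\tau(\sigma)=1$ and does not affect sufficiency.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We first prove (i). Take $\rho,\sigma,R,K,\N$ from Lemma \ref{lem:counter}. They already give the example for Theorem \ref{thm:pair}(i). Fix $\varepsilon>0$ with $\varepsilon\|K\|<1$, $\varepsilon\|R\|^2<1$ and $\varepsilon\sigma\le\rho/2$.

For Theorem \ref{thm:ensemble}, define positive invertible elements of $\N$ by
\[
B=(I+\varepsilon K)^{-1/2},\qquad A_0=B(I-\varepsilon K)B,\qquad A_1=2\sqrt\varepsilon\,BRB .
\]
Let $\bar\rho$ be the density proportional to $B^{-1}\rho B^{-1}$. The identity
\[
(I+\varepsilon K)\rho(I+\varepsilon K)=(I-\varepsilon K)\rho(I-\varepsilon K)+4\varepsilon R\rho R
\]
gives $\bar\rho=A_0\bar\rho A_0+A_1\bar\rho A_1$. Write $A_i\bar\rho A_i=p_i\rho_i$ with densities $\rho_i$. The likelihood ratios $p_i^{-1/2}A_i$ lie in $\N$. A map that is sufficient for $\{\rho_0,\rho_1\}$ fixes $A_0$ and $A_1$ by Lemma \ref{lem:fixed}. It then fixes $B=((I+A_0)/2)^{1/2}$ and $R$, and so it preserves $\rho$ and $\sigma$. Its range therefore cannot lie in $\N$.

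For Theorem \ref{thm:reference}, take the reference density $\rho^\flat=(\rho-\varepsilon\sigma)/(1-\varepsilon)$ and the model $\{\rho^\flat,R\rho^\flat R\}$, with $T_1=R$ and $c_1=\varepsilon$. Then $\tilde\rho=\rho/(1-\varepsilon)$ and $D=I-\varepsilon K\in\N$. A sufficient map fixes $R$, so it preserves $\tilde\rho$, and hence $\rho$ and $\sigma$. Again $\N$ is not sufficient.

We next prove (ii). Corners of type I algebras are of type I, so one direction is Theorem \ref{thm:ensemble}. An algebra that is not of type I has a nonzero direct summand $\M_1$ with no type I part. By \cite[Theorem 11.1]{HS90}, $\M_1$ has a faithful normal state whose centralizer is of type II$_1$. That centralizer contains a unital copy $\M$ of the hyperfinite II$_1$ factor. By Takesaki's theorem there is a faithful normal conditional expectation from $\M_1$ onto $\M$.

Compose the states $\rho_0,\rho_1$ constructed above with this expectation. By the bimodule property, their square-root likelihood ratios with respect to the average state are unchanged, so they lie in $\N$. A sufficient map on $\M_1$ with range in $\N$ would restrict to one on $\M$, and this was excluded in (i).
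\end{proof}

In these examples the inclusion $\N\to\M$ preserves the relevant values of $F$ and $G$, since the likelihood-type operators lie in $\N$. So criteria (a) and (b) of Theorem \ref{thm:rev} also fail without admissibility.

\section{Examples\label{sec:examples}}

\begin{example}[The additional generator is needed]
Let $X$ and $Z$ be the Pauli matrices, let $\rho=(I+rZ)/2$ with $0<r<1$, and consider the local model $\{\rho,X/2\}$. Then $\cR=\{I,X\}$, which generates a commutative algebra. With $T_1=X$ and $c_1=c\in(0,1)$, equations (\ref{eq:D}) give
\[
\tilde\rho=\frac{\rho+cX\rho X}{1-c^2},\qquad
D=(1-c^2)\,\mathrm{diag}\left(\frac{1+r}{1+r+c(1-r)},\ \frac{1-r}{1-r+c(1+r)}\right).
\]
The operator $D$ is not scalar. So the minimal sufficient Jordan algebra is $\Jor(X,D)=\mathbb M_2(\mathbb R)_h$, and $D$ cannot be omitted from Theorem \ref{thm:reference}.
\end{example}

\begin{example}[The number of generators is optimal]
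Let $n\ge2$, let $\gamma_1,\dots,\gamma_n$ be anticommuting self-adjoint unitary matrices, and let $\rho_i$ be the density proportional to $I+\gamma_i/2$. The spin factor $\Gamma_n=\mathrm{span}_{\mathbb R}\{I,\gamma_1,\dots,\gamma_n\}$ contains the states, so the trace-preserving projection onto it is sufficient. By Lemma \ref{lem:fixed}(i), a sufficient map preserves $|\rho_1-\rho_2|$, which is a multiple of $I$. It therefore preserves $n+1$ linearly independent functionals and has rank at least $n+1$. Thus $\Gamma_n$ is minimal sufficient.

Any $m$ elements of $\Gamma_n$ generate a Jordan algebra of dimension at most $m+1$. So $n$ generators are necessary, and Theorem \ref{thm:ensemble} provides exactly $n$.
\end{example}

\section{Conclusion}

On a separable Hilbert space, likelihood-type operators generate the minimal sufficient algebras without a separate modular condition. With the average state as reference, the square-root likelihood ratios suffice. With any other reference state, one additional SLD suffices. The fidelity and the SLD Fisher information therefore detect reversibility once they are evaluated at suitable mixtures. Beyond type I algebras this remains true for square-integrable densities, and the counterexample of Section \ref{sec:sharp} shows that the modular structure can otherwise contain additional information.

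Some questions remain open. We have not shown that admissibility is necessary in Theorem \ref{thm:pair}(ii), and our reversibility criteria come with no stability estimate. We also do not know whether preservation of the fidelity on the entire convex hull of a model implies reversibility on every von Neumann algebra.

\appendix

\section{Minimal likelihood-type operators for a degenerate reference state\label{app:minimal}}

Let $s=\supp\rho$ and $\kappa=I-s$. Lemma \ref{lem:transport}, with $\beta$ the identity map, shows that two SLDs $T,T'$ of the same $X$ satisfy $Ts=T's$. The same holds for two square-root likelihood ratios. Hence, if $L$ is any SLD of $X$, then $L-\kappa L\kappa$ is the unique SLD whose compression by $\kappa$ vanishes.

For a square-root likelihood ratio $R$ we use Krein's smallest positive extension; see \cite{AndersonTrapp}. Let $g$ be the range projection of $R^{1/2}s$. Then
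\[
R_{\min}:=R^{1/2}gR^{1/2}=\sup_{\varepsilon>0}Rs(sRs+\varepsilon I)^{-1}sR
\]
satisfies $0\le R_{\min}\le R$ and $R_{\min}s=Rs$. It depends only on $Rs$, so it is the smallest positive solution of $X=R\rho R$. In finite dimensions both choices minimize the Hilbert--Schmidt norm, which is the convention of \cite{Yamagata}.

\section{Change of trace on a type I algebra\label{app:typeI}}

Let $\M$ be of type I and let $\rho$ be a density. For $n\ge1$, let $z_n$ be the central support of $q_n=1_{(n,\infty)}(\rho)$, and put $z_0=I$. An abelian projection below $\inf_nz_n$ is subequivalent to every $q_n$. Since $\tau(q_n)\le1/n$, that projection is zero. Hence $z_n\downarrow0$.

The central element $z=\sum_{n\ge1}n^{-1}(z_{n-1}-z_n)$ is therefore injective, and $z\rho\le I$. For the faithful normal semifinite trace $\tau'=\tau(z^{-1}\,\cdot\,)$, the state $\rho[\cdot]$ has the bounded density $z\rho$. This density belongs to $L^2(\M,\tau')$.

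\begin{thebibliography}{99}
\bibitem{Alberti} P.~M. Alberti, A note on the transition probability over C*-algebras, Lett. Math. Phys. 7 (1983), 25--32.
\bibitem{AndersonTrapp} W.~N. Anderson and G.~E. Trapp, Shorted operators II, SIAM J. Appl. Math. 28 (1975), 60--71.
\bibitem{Bahadur} R.~R. Bahadur, Sufficiency and statistical decision functions, Ann. Math. Statist. 25 (1954), 423--462.
\bibitem{Choi} M.-D. Choi, A Schwarz inequality for positive linear maps on C*-algebras, Illinois J. Math. 18 (1974), 565--574.
\bibitem{EffrosStormer} E.~G. Effros and E. St{\o}rmer, Positive projections and Jordan structure in operator algebras, Math. Scand. 45 (1979), 127--138.
\bibitem{EvansHK} D.~E. Evans and R. H{\o}egh-Krohn, Spectral properties of positive maps on C*-algebras, J. London Math. Soc. (2) 17 (1978), 345--355.
\bibitem{Frigerio} A. Frigerio, Stationary states of quantum dynamical semigroups, Commun. Math. Phys. 63 (1978), 269--276.
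\bibitem{FuchsCaves} C.~A. Fuchs and C.~M. Caves, Mathematical techniques for quantum communication theory, Open Syst. Inf. Dyn. 3 (1995), 345--356.
\bibitem{GLMR} L. Gao, H. Li, I. Marvian and C. Rouz\'e, Sufficient statistic and recoverability via quantum Fisher information metrics, arXiv:2302.02341.
\bibitem{HS90} U. Haagerup and E. St{\o}rmer, Equivalence of normal states on von Neumann algebras and the flow of weights, Adv. Math. 83 (1990), 180--262.
\bibitem{HS95} U. Haagerup and E. St{\o}rmer, Positive projections of von Neumann algebras onto JW-algebras, Rep. Math. Phys. 36 (1995), 317--330.
\bibitem{HalmosSavage} P.~R. Halmos and L.~J. Savage, Application of the Radon--Nikodym theorem to the theory of sufficient statistics, Ann. Math. Statist. 20 (1949), 225--241.
\bibitem{Jencova} A. Jen\v{c}ov\'a, Reversibility conditions for quantum operations, Rev. Math. Phys. 24 (2012), 1250016.
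\bibitem{JencovaLuijk} A. Jen\v{c}ov\'a and L. van Luijk, Sufficient positive maps between von Neumann algebras: R\'enyi divergences, arXiv:2608.28510.
\bibitem{JencovaPetz} A. Jen\v{c}ov\'a and D. Petz, Sufficiency in quantum statistical inference, Commun. Math. Phys. 263 (2006), 259--276.
\bibitem{KoashiImoto} M. Koashi and N. Imoto, Operations that do not disturb partially known quantum states, Phys. Rev. A 66 (2002), 022318.
\bibitem{LuijkWilming} L. van Luijk and H. Wilming, Sufficiency and Petz recovery for positive maps, arXiv:2604.08380.
\bibitem{Petz} D. Petz, Sufficient subalgebras and the relative entropy of states of a von Neumann algebra, Commun. Math. Phys. 105 (1986), 123--131.
\bibitem{Sakai} S. Sakai, \emph{C*-Algebras and W*-Algebras}, Springer, 1971.
\bibitem{Takesaki} M. Takesaki, Conditional expectations in von Neumann algebras, J. Funct. Anal. 9 (1972), 306--321.
\bibitem{VernooijWirth} M. Vernooij and M. Wirth, Derivations and KMS-symmetric quantum Markov semigroups, Commun. Math. Phys. 403 (2023), 381--416.
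\bibitem{Yamagata} K. Yamagata, Quantum sufficiency for self-adjoint statistical models via likelihood-type operators on real $*$-subalgebras and real Jordan algebras, arXiv:2604.23292.
\end{thebibliography}

\end{document}
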